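\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,float}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\A}{\mathcal{A}}

\title{Bilinear tau forms of quantum Painlev\'e equations\\ from quadratic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, uniform proof of the theorem of Bonelli, Shchechkin and Tanzini that the quantum Painlev\'e equations are equivalent, up to one integration constant, to bilinear systems for two noncommutative tau functions. In the Legendre variables of the Hamiltonian, the bilinear system turns into the relations of a quadratic algebra of Racah type, and the integration constant is its Casimir element. One lemma on ladder operators connects this algebra with the canonical variables of Painlev\'e VI, V and III. The lemma works in both directions, so it also reconstructs the Heisenberg dynamics of Painlev\'e VI, which had been left open.
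\end{abstract}

\begin{quote}
\tableofcontents
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

This note concerns the main result of Bonelli, Shchechkin and Tanzini \cite{BST}. They describe each quantum Painlev\'e equation of Nagoya \cite{N04,N09,NY} in three ways: by Heisenberg equations for a canonical pair $q,p$; by a second-order equation and commutation relations for the Hamiltonian $H(t)$ (the \emph{Hamiltonian form}); and by bilinear equations of orders $1,3,4$ for two tau functions (the \emph{tau form}). We give a new proof that these descriptions are equivalent. It has three steps.
\begin{itemize}
\item We write all eight tau forms as one system, depending on a cubic polynomial $V$. One calculation shows that this system says exactly that $X=H-t\dot H$ and $Y=\dot H$ obey the quadratic algebra with potential $V$.
\item We identify the second-order equation with the choice of a value for the Casimir element of this algebra.
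\item We express $X$ and $Y$ through a raising and a lowering operator. For Painlev\'e VI, V and the three Painlev\'e III equations, a single lemma then gives the algebra and the Casimir value, and conversely recovers $q,p$. The other three equations take a few lines each.
\end{itemize}

The proof in \cite{BST} goes through the equations one at a time. It expands three time derivatives of $H$ as noncommutative polynomials in $q,p$, eliminates $q,p$, and integrates the resulting third-order equation. For Painlev\'e VI and V the expansions are not displayed, and for Painlev\'e VI the way back to $q,p$ is not completed \cite[Sec.~2.2]{BST}. The proof below needs none of these expansions and no coalescence limits. It can be checked by hand, and it includes the missing case.

Several ingredients are known. From \cite{BST} we take the definition of the tau functions, the observation that linearity in $t$ fixes $[H,\dot H]$, and the operators $H_\pm$ of Section~\ref{sec:rest}. The classical sigma forms \cite{JM} were written in terms of $t\dot H-H$ and $\dot H$ in \cite{CS}. The algebras we meet are the Racah algebra and its degenerations, whose Casimir elements are well known \cite{GZ,GLZ,Das}. Their link with Heun operators is studied in \cite{GVZ}. Our ladder triples are the generalized Weyl algebras of \cite{Bav}, and writing one generator with a raising operator and the other with a lowering operator imitates the split form of a Leonard pair \cite{Ter}. Two recent papers are related but treat other questions: \cite{N26} obtains the Painlev\'e V and IV bilinear operators from the Neveu--Schwarz algebra, and \cite{MP} finds Heun--Racah algebras in superintegrable systems with a classical Painlev\'e VI potential. No result of these works is assumed in the proofs.

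We do not revisit the other topics of \cite{BST}: the scalar prefactors relating the tau forms to the blowup equations of \cite{BST25}, the asymptotic expansions, and the action of symmetries.

\paragraph{Structure of the paper.} Section~\ref{sec:toy} sets up the method and applies it to Painlev\'e I. Section~\ref{sec:general} states the theorem and proves the part on tau forms. Section~\ref{sec:VI} treats the Heisenberg dynamics of Painlev\'e VI, V and III. Section~\ref{sec:rest} treats Painlev\'e IV and II, and shows that one commutation relation suffices for all equations below Painlev\'e VI.

\section{Toy example: Quantum Painlev\'e I}\label{sec:toy}

Sections~\ref{ssec:leg} and \ref{ssec:hir} apply to all the equations, which we abbreviate QPI, \dots, QPVI.

\subsection{Hamiltonian system and Legendre variables}\label{ssec:leg}

\paragraph{Setting.} Operator-valued functions of $t$ are elements of a unital associative $\mathbb C$-algebra $\A$ with a derivation $F\mapsto\dot F$ and a central element $t$ such that $\dot t=1$. Each equation has a time variable $s=\ln(1-1/t)$, $\ln t$ or $t$. Correspondingly,
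\[
F'=\frac{dF}{ds}=\sigma\dot F,\qquad \sigma=t(t-1),\ \ t\ \text{ or }\ 1,
\]
and $\sigma$ is invertible in $\A$. The complex numbers $\e_1$, $\e_2$, $\e=\e_1+\e_2$ and $\kappa=\e_2-\e_1$ are nonzero, and $\{F,G\}=FG+GF$. A \emph{trajectory} of a Hamiltonian $H=H(q,p|t)$ is a pair $q,p\in\A$ with
\begin{equation}\label{heis}
[p,q]=\e,\qquad \kappa\e\,q'=[H,q],\qquad \kappa\e\,p'=[H,p].
\end{equation}

\paragraph{Legendre variables.} For an arbitrary $H\in\A$ put
\begin{equation}
Y=\dot H,\qquad X=H-tY,\qquad Z=\kappa Y',\qquad \Delta F=F'-\frac1{\kappa\e}[H,F].
\end{equation}
Then $\Delta$ is a derivation, $\Delta t=\sigma$ and $\Delta H=H'=\sigma Y$. Call $F$ \emph{autonomous} if $\Delta F=0$. Autonomous elements form a subalgebra closed under taking inverses. Since $\kappa\e\,\Delta Y=\e Z-[X,Y]$ and $\Delta X=-t\,\Delta Y$, we have two simple facts.
\begin{enumerate}
\item[(A)] The relation $[X,Y]=\e Z$ holds if and only if $Y$ is autonomous. In that case every rational expression in $X,Y,Z$ is autonomous.
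\item[(B)] On a trajectory of $H=X_0(q,p)+tY_0(q,p)$ the elements $q,p$ are autonomous. Hence $Y=\sigma^{-1}\Delta H=Y_0$, $X=X_0$ and $[X,Y]=\e Z$.
\end{enumerate}

\subsection{Tau functions and Hirota derivatives}\label{ssec:hir}

As in \cite{BST}, \emph{tau functions} of $H$ are solutions of
\begin{equation}\label{tau}
2\e_1\kappa\,(\tau^{(1)})'=-\tau^{(1)}H,\qquad 2\e_2\kappa\,(\tau^{(2)})'=H\tau^{(2)},
\end{equation}
and the Hirota derivatives $D^n$ are defined by the formal Taylor series
\[
\tau^{(1)}(s+\e_1h)\,\tau^{(2)}(s+\e_2h)=\sum_{n\ge0}D^n\,\frac{h^n}{n!}.
\]
For invertible $\tau^{(1)},\tau^{(2)}$, the equation $D^1=0$ says precisely that \eqref{tau} holds for some $H$, which is then unique. We write $D\doteq F$ for $D=\tau^{(1)}F\tau^{(2)}$.

Let $H_i=H(s+\e_ih)$ and $TF=(FH_2-H_1F)/2\kappa$. By \eqref{tau}, differentiation in $h$ acts as $\partial_h+T$ on a factor placed between the two shifted tau functions. So $D^n\doteq(\partial_h+T)^{n-1}R\,|_{h=0}$, where $R=(H_2-H_1)/2\kappa$. At $h=0$ the series $R$ vanishes, and its first three derivatives are
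\[
R_1=\tfrac12H',\qquad R_2=\tfrac12\e H'',\qquad R_3=\tfrac18(3\e^2+\kappa^2)H'''.
\]
Write $T=T_0+hT_1+\cdots$, so that $T_0=-[H,\cdot\,]/2\kappa$ and $T_1R_1=\frac14(H')^2$. Then
\[
D^2\doteq R_1,\qquad D^3\doteq R_2+2T_0R_1,\qquad D^4\doteq R_3+3T_0R_2+3(T_0^2+T_1)R_1 .
\]
Since $\Delta=d/ds+2T_0/\e$, this reads
\begin{equation}\label{D234}
D^2\doteq\tfrac12H',\qquad D^3\doteq\tfrac12\e\,\Delta H',\qquad
D^4\doteq\tfrac18\big(\kappa^2H'''+6(H')^2+3\e^2\Delta^2H'\big).
\end{equation}
Finally, put $\delta=\e_1\e_2\,d/ds$. From \eqref{tau} and $4\e_1\e_2=\e^2-\kappa^2$ we get
\begin{equation}\label{delta}
D\doteq F\quad\Longrightarrow\quad \delta D\doteq\tfrac14\big(\e^2\Delta F-\kappa^2F'-\{H,F\}\big).
\end{equation}

\subsection{Equivalence of the forms}\label{ssec:I}

For QPI we have $\sigma=1$ and $H=\frac12p^2-2q^3-tq$. On a trajectory, (B) gives $X=\frac12p^2-2q^3$, $Y=-q$ and $Z=-p$. Therefore
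\begin{equation}\label{formI}
[X,Y]=\e Z,\qquad [Y,Z]=-\e,\qquad [Z,X]=6\e Y^2,\qquad Z^2+4Y^3-2X=0.
\end{equation}
Conversely, let $H$ satisfy \eqref{formI}. Then $q=-Y$ and $p=-Z$ are canonical, $H=\frac12p^2-2q^3-tq$, and $q,p$ are autonomous by (A). So they form a trajectory.

The tau form is $D^1=D^3=D^4+\frac t8D^0=0$. For invertible tau functions, \eqref{D234} shows that $D^3=0$ means $\Delta Y=0$, the first relation of \eqref{formI}. Then $\kappa\e Z'=[X+tY,Z]$, and
\[
8\e\big(D^4+\tfrac t8D^0\big)\doteq\e(\kappa Z'+6Y^2+t)=\big(6\e Y^2-[Z,X]\big)+t\big([Y,Z]+\e\big).
\]
Both brackets are autonomous. Applying $\Delta$, we see that the sum vanishes only if each bracket does. Thus the tau form is equivalent to the three commutation relations of \eqref{formI}. The same argument works for every equation.

\section{General case: One tau form for all equations}\label{sec:general}

\subsection{The three forms}\label{ssec:forms}

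\paragraph{Hamiltonians.} Let $e_j$ and $w_{2j}$ be the $j$th elementary symmetric polynomials in the complex masses $m_i$ and in their squares. There are $4,3,2,1,0$ masses for QPVI, QPV, QPIII$_1$, QPIII$_2$, QPIII$_3$. For QPIV there are three masses with $e_1=0$, and for QPII two masses with $e_1=0$. Besides QPI, the Hamiltonians of \cite{BST} in the time $s$ are\footnote{In $H_{\rm VI}$ the coefficient $(\frac12e_1-m_1)^2$ is $\frac14(a_3+a_4)^2$ in the root variables of \cite{BST}, where $\frac14(a_3^2+a_4^2)$ is printed. The difference is a scalar and does not affect \eqref{heis}. The Hamiltonian and tau forms of \cite{BST} hold with the constant used here.}
\begin{align*}
H_{\rm VI}={}&\tfrac16\sum(q-z_1)p(q-z_2)p(q-z_3)+\tfrac12(m_1+m_3)\big(qp(q-1)+(q-1)pq\big)\\
&-\tfrac12(m_2+m_4)\big(qp(q-t)+(q-t)pq\big)\\
&+\tfrac12(m_1-m_3)\big((q-t)p(q-1)+(q-1)p(q-t)\big)\\
&+(m_1-m_2)(m_1-m_4)q+\tfrac16w_2(1+t)-(\tfrac12e_1-m_1)^2t-m_1^2,\\
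H_{\rm V}={}&pq(q-t)p+\tfrac12\big(qp(q-t)+(q-t)pq\big)+m_1\{p,q\}+(m_3-m_1)tp\\
&+(m_1-m_2)q+(\tfrac12e_1-m_1)t+m_1^2,\\
H_{{\rm III}_1}={}&qp(p+1)q+m_1\{p,q\}+(m_1-m_2)q+tp+\tfrac12t+m_1^2,\\
H_{{\rm III}_2}={}&qp^2q+m_1\{p,q\}-q+tp+m_1^2,\qquad\quad H_{{\rm III}_3}=qp^2q-q-tq^{-1},\\
H_{\rm IV}={}&pqp-qpq-\tfrac12t\{p,q\}+(m_1-m_3)p+(m_2-m_1)q-m_1t,\\
H_{\rm II}={}&\tfrac12p^2-qpq-\tfrac12tp-2m_1q.
\end{align*}
The sum runs over the six orderings $(z_1,z_2,z_3)$ of $0,t,1$. For QPVI we abbreviate
\[
w=w_2-2\e^2,\qquad \tilde e_4=\tfrac12e_4-\tfrac14w_4+\tfrac1{16}w_2^2=\tfrac1{16}e_1^4-\tfrac14e_1^2e_2+\tfrac12e_1e_3 .
\]

\paragraph{Hamiltonian form.} Write $\sigma=\sigma_2t^2+\sigma_1t+\sigma_0$. To each equation we attach the commutative polynomial
\begin{equation}
V(X,Y)=2Y(\sigma_2X^2-\sigma_1XY+\sigma_0Y^2)+Q(X,Y)
\end{equation}
and a number $C_0$, as in Table~\ref{tab:V}.
\begin{table}[H]
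\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|l|}
\hline
 & $\sigma$ & $Q$ & $C_0$\\ \hline\hline
VI & $t(t-1)$ & $-\frac w3(X^2+XY+Y^2)$ & $w_6-w_2e_4+(6e_4-w_4)\e^2$\\
 & & $\quad+\,2(\tilde e_4-e_4)X-2e_4Y$ & $\quad+\,w_2\e^4-\e^6$\\ \hline
V & $t$ & $-\frac12X^2+\frac12(w_2-\e^2)X+2e_3Y$ & $w_4-w_2\e^2+\e^4$\\ \hline
III$_1$ & $t$ & $\frac12X+2e_2Y$ & $w_2-\e^2$\\ \hline
III$_2$ & $t$ & $2m_1Y$ & $1$\\ \hline
III$_3$ & $t$ & $2Y$ & $0$\\ \hline
IV & $1$ & $-\frac12X^2+(2e_2+\frac12\e^2)Y$ & $-4e_3$\\ \hline
II & $1$ & $-XY$ & $m_1^2-\frac14\e^2$\\ \hline
I & $1$ & $-X$ & $0$\\ \hline
\end{tabular}
\caption{Potentials and Casimir values.}\label{tab:V}
\end{table}
The partial derivatives $V_X,V_Y$ have degree at most two. We regard them as operators by reading $XY$ as $\frac12\{X,Y\}$. The commutation relations are
\begin{equation}\label{R}
[X,Y]=\e Z,\qquad [Y,Z]=\e V_X,\qquad [Z,X]=\e V_Y .
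\end{equation}
By the chain rule, they keep their form under any affine change of $X,Y$ with determinant $1$. We use the variables
\[
(x,y)=\big(\tfrac w6-X,\ -X-Y-\tfrac w6\big)\ \text{ for QPVI},\qquad (x,y)=(X,Y)\ \text{ otherwise}.
\]
Up to an additive constant, in all cases
\begin{equation}\label{Vxy}
V=2a\,x^2y-2b\,xy^2+2c\,y^3+\tfrac12\alpha x^2+\beta xy+\lambda x+\mu y .
\end{equation}
Here $(a,b,c)$ is $(1,1,0)$, $(0,1,0)$ or $(0,0,1)$ for $\sigma=t(t-1)$, $t$ or $1$. For QPVI, substitution gives
\begin{equation}\label{coefVI}
\alpha=0,\qquad\beta=-w,\qquad\lambda=-2\tilde e_4,\qquad\mu=2e_4 .
\end{equation}
Define the \emph{Casimir element} $C$ by
\begin{equation}\label{C}
\begin{aligned}
K&=Z^2+4a\,xyx-4b\,yxy+4c\,y^3+\alpha x^2+\beta\{x,y\}+2\lambda x+2\mu y,\\
C&=K+\e^2\big(4ab\{x,y\}+2\alpha(bx-cy)\big).
\end{aligned}
\end{equation}
The \emph{Hamiltonian form} consists of \eqref{R} and the second-order equation $C=C_0$. These are the equations of \cite{BST}, divided by powers of $\sigma$. For QPVI, the three combinations of $H$ and its derivatives used in \cite[Sec.~2.2]{BST} are $\sigma x,\sigma y,\sigma Z$.\footnote{In the commutator $[\sigma Z,\sigma y]$ as printed there, the sign of the term linear in $y$ should be reversed.} For QPV, the comparison with the printed ordering is \eqref{HpmV} below.

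\paragraph{Tau form.} Define polynomials $r_0,r_1,r_2$ in $t$ by substituting $X=H-tY$ in
\[
Q_Y-tQ_X=r_0+r_1H+r_2Y .
\]
The pair $(r_1,r_2)$ equals $(\frac13w\dot\sigma,-\frac23w(1+\sigma))$ for QPVI, $(t,-t^2)$ for QPV and QPIV, $(-1,2t)$ for QPII, and $(0,0)$ otherwise. Put
\[
\rho=(\e^2+\e_1\e_2)\dot\sigma^2+(\e^2-\tfrac32\e_1\e_2)\sigma\ddot\sigma .
\]
The eight \emph{tau forms} of \cite{BST} are then the specializations of
\begin{gather}
D^1=0,\qquad D^3=\e\dot\sigma D^2,\label{T13}\\
\big(D^4+2\dot\sigma\,\delta D^2+\tfrac12\sigma\ddot\sigma\,\delta^2D^0-\rho D^2\big)
+\big(\tfrac14r_2D^2-\tfrac14\sigma r_1\,\delta D^0+\tfrac18\sigma r_0D^0\big)=0.\label{T4}
\end{gather}

\paragraph{Theorem.} \emph{For each of the eight equations the following holds.}
\begin{enumerate}\itshape
\item[\rm(i)] If $H$ satisfies \eqref{R}, its tau functions satisfy the tau form. Conversely, an invertible solution of the tau form consists of tau functions of an $H$ satisfying \eqref{R}. Under \eqref{R}, the element $C$ is constant in $t$ and commutes with $H$ and all its derivatives.
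\item[\rm(ii)] On any trajectory, $H$ satisfies \eqref{R} and $C=C_0$.
\item[\rm(iii)] If $H$ satisfies \eqref{R} and $C=C_0$, then $H$ is the Hamiltonian of a trajectory $q,p$ given by explicit rational expressions in $X,Y,Z$.
\item[\rm(iv)] Except for QPVI, the Hamiltonian form is equivalent to one commutation relation together with one second-order equation, namely \eqref{short1} or \eqref{short2}.
\end{enumerate}
\emph{In {\rm(iii)} and {\rm(iv)} we assume that the finitely many denominators named in the proof are invertible. If $\A$ is a skew field, it is enough that $\ddot H\ne0$.}

\medskip
Invertibility of denominators is also assumed in \cite{BST}. Part (iii) for QPVI is new.

\paragraph{The integration constant.} By (i), the tau form leaves only the value of $C$ undetermined. For QPVI, QPV, QPIII$_1$, QPIV and QPII, the element $C$ takes the place of the invariant $w_6$, $w_4$, $w_2$, $e_3$ and $m_1^2$ respectively, which enters $C_0$ but not $V$. If $C$ is a scalar, we can choose masses with the same $V$ and with $C_0=C$. For QPI, the shift $H\mapsto H+\frac12C$ preserves \eqref{R} and makes $C$ zero. For QPIII$_{2,3}$, the new time $\zeta t$ replaces $(\mu,C)$ by $(\mu/\zeta,C/\zeta^2)$. So a scalar $C\ne0$ leads to QPIII$_2$, and $C=0\ne\mu$ leads to QPIII$_3$.

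\subsection{Tau form and commutation relations}

\paragraph{The bilinear equations.} We prove (i). Since $H'=\sigma Y$, formula \eqref{D234} gives
\[
D^3-\e\dot\sigma D^2\doteq\tfrac12\e\sigma\,\Delta Y .
\]
By (A), the third-order equation is the relation $[X,Y]=\e Z$. Assume it. Then $\Delta H'=\dot\sigma H'$ and $\Delta^2H'=(\dot\sigma^2+\sigma\ddot\sigma)H'$, and \eqref{delta} gives
\[
\delta D^0\doteq-\tfrac12H,\qquad \delta^2D^0\doteq\tfrac14H^2-\tfrac12\e_1\e_2H',\qquad
\delta D^2\doteq\tfrac18\big(\e^2\dot\sigma H'-\kappa^2H''-\{H,H'\}\big).
\]
So the second bracket of \eqref{T4} corresponds to $\frac18\sigma(Q_Y-tQ_X)$. Eight times the first bracket corresponds to
\begin{multline*}
\kappa^2\big(H'''-2\dot\sigma H''+(\dot\sigma^2-\sigma\ddot\sigma)H'\big)+6(H')^2-2\dot\sigma\{H,H'\}+\sigma\ddot\sigma H^2\\
=\sigma\big(\kappa Z'+6\sigma Y^2-2\dot\sigma\{H,Y\}+\ddot\sigma H^2\big).
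\end{multline*}
With $H=X+tY$, the last three terms in the bracket on the right add up to
\[
\big(2\sigma_2X^2-2\sigma_1\{X,Y\}+6\sigma_0Y^2\big)-t\big(2\sigma_2\{X,Y\}-2\sigma_1Y^2\big).
\]
This is $(\partial_Y-t\partial_X)$ applied to the cubic part of $V$. Hence the left side of \eqref{T4} corresponds to $\frac18\sigma(\kappa Z'+V_Y-tV_X)$. As $Z$ is autonomous,
\[
\e(\kappa Z'+V_Y-tV_X)=\big(\e V_Y-[Z,X]\big)+t\big([Y,Z]-\e V_X\big).
\]
Both brackets are autonomous, so $\Delta$ sends this sum to $\sigma$ times the second bracket. The sum therefore vanishes if and only if both brackets do. This proves the first two claims of (i).

\paragraph{The Casimir element.} Assume \eqref{R}. The derivations $d_1=\e^{-1}[\,\cdot\,,y]$ and $d_2=\e^{-1}[x,\cdot\,]$ send $(x,y,Z)$ to $(Z,0,-V_x)$ and $(0,Z,-V_y)$. We use the identities
\[
\{Z,\{x,y\}\}=2(Zyx+xyZ)=2(Zxy+yxZ),\qquad \{Z,F^2\}=2FZF+[F,[F,Z]].
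\]
The first holds because $Z$ commutes with $[x,y]$. In $d_1K$ and $d_2K$ they cancel everything except the double commutators. Since $ac=0$, we get
\begin{align*}
d_1K&=2b\,[y,[y,Z]]=-2b\e^2d_1V_x=-\e^2d_1\big(4ab\{x,y\}+2\alpha bx\big),\\
d_2K&=-2a\,[x,[x,Z]]-2c\,[y,[y,Z]]=2\e^2(a\,d_2V_y+c\,d_1V_x)=-\e^2d_2\big(4ab\{x,y\}-2\alpha cy\big).
\end{align*}
Thus $C$ commutes with $x$ and $y$, and so with $H$. Being autonomous, it satisfies $\kappa\e C'=[H,C]=0$. Differentiating $[H,C]=0$ completes the proof of (i).

\section{Quantum Painlev\'e VI, V and III}\label{sec:VI}

\subsection{Ladder operators}\label{ssec:ladder}

\paragraph{Ladder triples.} Write $u_\pm=u\pm\e/2$. We call $(u,U,L)$ a \emph{ladder triple} for a polynomial $\ph$ if
\begin{equation}\label{ladder}
[u,U]=\e U,\qquad [u,L]=-\e L,\qquad UL=\ph(u_-),\qquad LU=\ph(u_+).
\end{equation}
Suppose $\ph(v)=(v-m_1)f(v)k(v)$. A canonical pair gives the ladder triple
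\begin{equation}\label{qp}
u=\tfrac12\{q,p\}+m_1,\qquad U=f(u_-)\,q,\qquad L=k(u_+)\,p,
\end{equation}
because $qp=u_--m_1$, $pq=u_+-m_1$, $qu_+=u_-q$ and $pu_-=u_+p$.

Conversely, take a ladder triple with $f(u_\pm)$ and $k(u_\pm)$ invertible, and put $q=f(u_-)^{-1}U$, $p=k(u_+)^{-1}L$. Then $[u,q]=\e q$ and $[u,p]=-\e p$, so $UL=(fk)(u_-)\,qp$ and $LU=(fk)(u_+)\,pq$. Hence $qp=u_--m_1$ and $pq=u_+-m_1$. The pair is canonical and \eqref{qp} holds.

For QPIII$_3$ we use instead $\ph=1$, $u=\frac12\{q,p\}$, $U=-q$, $L=-q^{-1}$. The inverse formulas are $q=-U$ and $p=q^{-1}u_-$.

\paragraph{The Hamiltonians.} For $\ph=\ph_4v^4+\dots+\ph_0$ put $a=\ph_4$ and
\begin{equation}\label{AB}
A=u_-u_++U,\qquad B=a\,u_-u_++\ph_3u+L .
\end{equation}
Table~\ref{tab:L} writes each Hamiltonian as $X+tY$ in these terms. In the first five rows $\ph(v)=\prod_i(m_i-v)$, and $a$ is the same as in \eqref{Vxy}.
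\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $f(v)$ & $k(v)$ & $X$ & $Y$\\ \hline\hline
VI & $-(v-m_2)(v-m_4)$ & $m_3-v$ & $\frac w6-A$ & $\frac w6-\frac14e_1^2-B$\\ \hline
V & $v-m_2$ & $m_3-v$ & $A$ & $B+\frac12e_1$\\ \hline
III$_1$ & $v-m_2$ & $1$ & $A$ & $B+\frac12$\\ \hline
III$_2$ & $-1$ & $1$ & $A$ & $B$\\ \hline
III$_3$ & --- & --- & $A$ & $B$\\ \hline\hline
IV & $m_2-v$ & $v-m_3$ & $U+L$ & $-u$\\ \hline
II & $m_2-v$ & $-\frac12$ & $U+2L^2$ & $L$\\ \hline
\end{tabular}
\caption{The Hamiltonians in terms of ladder triples.}\label{tab:L}
\end{table}
With $\theta=\frac12\{q,p\}$ we have $qp^2q=pq^2p=\theta^2-\frac14\e^2$, and all rows but the first can be read off directly. For QPVI, the averaged sum in $H_{\rm VI}$ is $qpqpq-(1+t)(\theta^2+\frac1{12}\e^2)+t\,pqp$. The next three brackets, halved, are $qpq-\theta$, $qpq-t\theta$ and $qpq-(1+t)\theta+tp$. Collecting terms gives the first row:
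\begin{align*}
X&=(qp+m_1-m_2)(qp+m_1-m_4)\,q-u^2+\tfrac14\e^2+\tfrac16w,\\
Y&=(pq+m_1-m_3)\,p-(u-\tfrac12e_1)^2+\tfrac14\e^2+\tfrac16w .
\end{align*}

\subsection{The factorization lemma}\label{ssec:lemma}

Fix $\ph$ of degree at most four, and let $\hat\ph_2=\ph_2+a\e^2$ and $\hat\ph_1=\ph_1+\frac12\e^2\ph_3$. For any $A,B\in\A$ put $Z=\e^{-1}[A,B]$ and
\begin{gather*}
W=B+aA+\hat\ph_2,\qquad M=\ph_3A+\hat\ph_1,\qquad J=aA-B,\qquad P_\pm=2W\pm\e\ph_3,\\
\Omega=Z^2-M^2-\{W,\{A,B\}\}+4\ph_0W+\e^2\big(W^2+J^2-\ph_3^2(A+\tfrac14\e^2)\big).
\end{gather*}
The idea is that, for commuting variables, $UL=\ph(u)$ becomes the quadratic equation $Wu^2+Mu+\ph_0-AB=0$, and $Z$ is a square root of its discriminant.

\paragraph{Lemma.} \emph{If $A,B$ come from a ladder triple by \eqref{AB}, then}
\begin{equation}\label{S}
[W,Z]=\e\big(\{J,W\}-\ph_3M\big),\qquad [A,Z]=\e\big(\{A,W\}+\{A,B\}-2\ph_0\big),\qquad \Omega=0 .
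\end{equation}
\emph{Conversely, if \eqref{S} holds and $P_\pm$ are invertible, then $A,B$ come from a ladder triple with}
\begin{equation}\label{u}
u=-P_+^{-1}(Z+M+\e J).
\end{equation}

\paragraph{Proof, step 1: the ladder relations in terms of $u,A,B$.} Let $u\in\A$ be arbitrary, and define $U,L$ by \eqref{AB}. Put
\[
\Phi(v)=vWv+\tfrac12\{v,M\}+\ph_0,\qquad E=\e^{-1}[u,A]-U,\qquad G=\{A,B\}-2\Phi(u)-\tfrac12\e^2W .
\]
We claim that $(u,U,L)$ is a ladder triple if and only if $E=G=0$ and
\begin{equation}\label{lin}
[u,W]=\e(J+\ph_3u),\qquad \{u,W\}=-Z-M .
\end{equation}

Since $aU-L=J+\ph_3u$, the first two relations of \eqref{ladder} are equivalent to $E=0$ and the first equation of \eqref{lin}. Assume them, and write $v=u_-$, $g=v(v+\e)$, $h=ag+\ph_3u$. Then $gL=vLv$, $Ug=vUv$ and $Uu=\frac12\{v,U\}$. Therefore
\[
AB-UL=v(L+aU)v+\tfrac12\ph_3\{v,U\}+gh .
\]
The same terms with $U$ and $L$ occur in $\Phi(v)$, and so
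\begin{align*}
\Phi(v)-AB+UL&=v^2(h+ag+\hat\ph_2)+v(\ph_3g+\hat\ph_1)+\ph_0-gh\\
&=av^2(v^2-\e^2)+\ph_3v(v^2-\tfrac12\e^2)+\hat\ph_2v^2+\hat\ph_1v+\ph_0=\ph(v).
\end{align*}
Reversing all products and changing $\e$ to $-\e$ gives $\Phi(u_+)-BA+LU=\ph(u_+)$. Thus the last two relations of \eqref{ladder} say that $AB=\Phi(u_-)$ and $BA=\Phi(u_+)$. Now
\[
\Phi(u_\pm)=\Phi(u)+\tfrac14\e^2W\pm\tfrac12\e\big(\{u,W\}+M\big).
\]
So the sum of these two equations is $G=0$, and their difference is the second equation of \eqref{lin}. The claim follows.

\paragraph{Step 2: solving \eqref{lin}.} The system \eqref{lin} is equivalent to
\[
P_+u=N_+,\qquad uP_-=N_-,\qquad\text{where } N_\pm=-Z-M\mp\e J .
\]
Using $[W,M]=-\e\ph_3Z$, we find
\[
P_+N_--N_+P_-=2\e\big(\{J,W\}-\ph_3M\big)-2[W,Z].
\]
Hence \eqref{lin} implies the first relation of \eqref{S}. Conversely, that relation implies that $u=P_+^{-1}N_+$, which is \eqref{u}, solves \eqref{lin}.

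\paragraph{Step 3: three consequences of \eqref{lin}.} Assume only \eqref{lin}. We show that
\begin{gather}
\e^{-1}[A,Z]-\big(\{A,W\}+\{A,B\}-2\ph_0\big)=\{E,W\}-G,\label{id1}\\
\Omega=\e^2\ph_3^2E-\{W,G\},\qquad\quad [E,W]=0.\label{id2}
\end{gather}
Put $I=J+\ph_3u$ and $S=\{u,W\}$. We have $Z=-S-M$ and
\[
[u,W]=\e I,\qquad [A,W]=\e Z,\qquad [u,A]=\e(U+E),\qquad [u,Z]=-\e\{u,I\}-\ph_3[u,A].
\]
First, $\e^{-1}[A,Z]=\{U+E,W\}-\{u,Z\}$, while $-\{u,Z\}=\{u^2,W\}+2uWu+\{u,M\}$. Since $U+u^2=A+\frac14\e^2$, this is \eqref{id1}.

Next, the identities $2\{W,uWu\}=S^2+[u,W]^2$ and $\{W,\{u,M\}\}=\{S,M\}+[[W,M],u]$ hold in any algebra. They give
\begin{align*}
\big\{W,\{A,B\}-2\ph_0-G\big\}&=2\{W,uWu\}+\{W,\{u,M\}\}+\e^2W^2\\
&=S^2+\{S,M\}+\e^2I^2+\e\ph_3[u,Z]+\e^2W^2\\
&=Z^2-M^2+\e^2\big(W^2+J^2-\ph_3^2(u^2+U+E)\big),
\end{align*}
where we used $I^2-\ph_3\{u,I\}=J^2-\ph_3^2u^2$. This is the first identity of \eqref{id2}.

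Finally, $[A,I]=-\e Z-\ph_3[u,A]$, so the Jacobi identity gives
\[
[U+E,W]=[u,Z]-[A,I]=\e Z-\e\{u,I\}=[U,W].
\]
This is the second identity of \eqref{id2}.

\paragraph{Step 4: conclusion.} A ladder triple satisfies \eqref{lin} and $E=G=0$, so steps 2 and 3 give \eqref{S}. Conversely, assume \eqref{S} and define $u$ by \eqref{u}. Then \eqref{lin} holds by step 2. By \eqref{id1} and $[E,W]=0$ we have $G=2WE$. Hence $0=-\Omega=(4W^2-\e^2\ph_3^2)E=P_+P_-E$. So $E=G=0$, and step 1 applies. \hfill$\square$

\subsection{Equivalence of the forms}\label{ssec:equivVI}

It remains to recognize \eqref{S} as the Hamiltonian form. In the first five rows of Table~\ref{tab:L},
\[
A=x,\qquad W=y+n,\qquad B=y-ax+\bar n,\qquad \bar n=n-\hat\ph_2,
\]
where $n=\frac14e_1^2$ for QPVI and $n=\frac12\ph_2$ otherwise. In particular $[A,B]=[X,Y]$.

\paragraph{The potential.} Take $V=2W(\ph_0-AB)-\frac12M^2$ as a commutative polynomial in $A,B$. The first two relations of \eqref{S} read $[W,Z]=\e(V_A-aV_B)$ and $[Z,A]=\e V_B$. So they are equivalent to \eqref{R} for this $V$. In the variables $x,y$, it has the form \eqref{Vxy} with $b=1$, $c=0$ and
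\[
\alpha=4an-\ph_3^2,\qquad \beta=-2(n+\bar n),\qquad \lambda=-2n\bar n-\ph_3\hat\ph_1,\qquad \mu=2\ph_0 .
\]
For QPVI we have $\ph=v^4-e_1v^3+e_2v^2-e_3v+e_4$, and these values are \eqref{coefVI}. In the other cases $a=0$ and $\bar n=-n$. Then $\alpha=-\ph_3^2$, $\beta=0$ and $\lambda=\frac12\ph_2^2-\ph_3\hat\ph_1$, as in Table~\ref{tab:V}.

\paragraph{The Casimir value.} Under \eqref{R},
\begin{equation}\label{reorder}
\{x,y^2\}=2yxy-\e^2V_x,\qquad \{y,x^2\}=2xyx-\e^2V_y .
\end{equation}
Inserting this in $\Omega$, we obtain
\[
\Omega=K+4n\ph_0-\hat\ph_1^2+\e^2\Big[V_x-2aV_y+(y+n)^2+(2ax-y-\bar n)^2-\ph_3^2\big(x+\tfrac14\e^2\big)\Big].
\]
The square bracket equals $4a\{x,y\}+2\alpha x+\hat\ph_2^2-\ph_3\hat\ph_1-4a\ph_0-\frac14\e^2\ph_3^2$. By \eqref{C}, therefore,
\[
C-\Omega=\ph_1^2-4n\ph_0-\e^2(\ph_2^2-2\ph_1\ph_3-4a\ph_0)+\e^4(\ph_3^2-2a\ph_2)-a^2\e^6 .
\]
Since $w_2=e_1^2-2e_2$, $w_4=e_2^2-2e_1e_3+2e_4$ and $w_6=e_3^2-2e_2e_4$, the right side is $C_0$ in all five cases. Thus, given $[X,Y]=\e Z$, the system \eqref{S} is exactly the Hamiltonian form.

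\paragraph{Proof of (ii) and (iii).} On a trajectory, (B) shows that $X,Y$ are given by Table~\ref{tab:L} and that $[X,Y]=\e Z$. The lemma then gives the Hamiltonian form.

Conversely, let $H$ satisfy the Hamiltonian form. The lemma gives a ladder triple, and Section~\ref{ssec:ladder} turns it into a canonical pair $q,p$. By Table~\ref{tab:L}, $H=X+tY$ is the Painlev\'e Hamiltonian of this pair. The elements $q,p$ are rational in $X,Y,Z$, so they are autonomous by (A). This is \eqref{heis}.

The denominators used are $P_\pm$, $f(u_\pm)$ and $k(u_\pm)$. If one of them vanishes in a skew field, then $W$ or $u$ is a complex number. In the first case $\e Z=[A,W]=0$. In the second case $U=L=0$, so $X,Y$ are complex numbers and again $Z=0$. Both cases are excluded when $\ddot H\neq0$.

\section{Quantum Painlev\'e IV, II and the shortened forms}\label{sec:rest}

\subsection{The operators $H_\pm$ for QPV and QPIV}\label{ssec:Hpm}

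For these two equations put $H_\pm=-V_X\pm Z$, where $-V_X=X+2bY^2-\lambda$. Define
\begin{align*}
\psi(v)&=\tfrac14\prod_{\varsigma_1,\varsigma_2=\pm1}(2v+\varsigma_1m_1+\varsigma_2m_2+\varsigma_1\varsigma_2m_3)
=4v^4-2w_2v^2+4e_3v+\tfrac14w_2^2-w_4&&\text{(QPV)},\\
\psi(v)&=4\prod_i(v+m_i)=4(v^3+e_2v+e_3)&&\text{(QPIV)}.
\end{align*}
We claim that \emph{the Hamiltonian form holds if and only if $(Y,H_-,H_+)$ is a ladder triple for $\psi$}. Indeed,
\[
[H_\pm,Y]\mp\e H_\pm=\big([X,Y]-\e Z\big)\mp\big([Y,Z]-\e V_X\big),
\]
so the first two relations of \eqref{ladder} and of \eqref{R} are equivalent. Assume them; they already imply the first formula of \eqref{reorder}. We have $[H_+,H_-]=2[V_X,Z]$ and $\frac12\{H_+,H_-\}=V_X^2-Z^2$. For QPV this gives
\begin{equation}\label{HpmV}
\begin{aligned}
{}[H_+,H_-]&=2\big([Z,X]-\e V_Y\big)+\e(16Y^3-8\lambda Y+4e_3),\\
\tfrac12\{H_+,H_-\}&=(C_0-C)+4Y^4-4(\lambda-\e^2)Y^2+4e_3Y+\lambda^2-w_4,
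\end{aligned}
\end{equation}
and for QPIV
\begin{equation}
\begin{aligned}
{}[H_+,H_-]&=2\big([Z,X]-\e V_Y\big)+\e(12Y^2+4e_2+\e^2),\\
\tfrac12\{H_+,H_-\}&=(C_0-C)+4Y^3+(4e_2+3\e^2)Y+4e_3 .
\end{aligned}
\end{equation}
In each case the two polynomials in $Y$ are the difference and the mean of $\psi(Y+\frac\e2)$ and $\psi(Y-\frac\e2)$. This proves the claim.

\subsection{Equivalence of the forms for QPIV and QPII}

For QPIV, the claim says that the Hamiltonian form holds if and only if
\[
(u,U,L)=\big(-Y,\ \tfrac12(X+Z),\ \tfrac12(X-Z)\big)
\]
is a ladder triple for $\ph(v)=\frac14\psi(-v)=\prod_i(m_i-v)$.

For QPII, take $(u,U,L)=(-Z,\,X-2Y^2,\,Y)$ and $\ph(v)=\frac12(v^2-m_1^2)$. The relation $[u,L]=-\e L$ is $[Y,Z]=\e V_X$. Given this, $[u,U]=\e U$ is $[Z,X]=\e V_Y$. The difference and the sum of the last two relations of \eqref{ladder} are $[X,Y]=\e Z$ and $C=C_0$. So again the Hamiltonian form says that $(u,U,L)$ is a ladder triple.

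On a trajectory, the last two rows of Table~\ref{tab:L} give $Z=\e^{-1}[X,Y]=U-L$ for QPIV and $Z=-u$ for QPII. Hence the triples above are those of \eqref{qp}, and (ii) follows. Part (iii) follows as in Section~\ref{ssec:equivVI}, with denominators $f(u_\pm)$ and $k(u_\pm)$. Together with Section~\ref{ssec:I}, this proves (ii) and (iii) for all eight equations.

\subsection{One commutation relation}

We prove (iv), with the orderings chosen in \cite{BST}.

\paragraph{QPV and QPIV.} The shortened form is
\begin{equation}\label{short1}
[H_+,Y]=\e H_+,\qquad H_+H_-=\psi(Y+\tfrac\e2).
\end{equation}
If $H_+$ is invertible, then $H_+^{-1}YH_+=Y-\e$ and $H_-=H_+^{-1}\psi(Y+\frac\e2)$. The other two ladder relations follow, and Section~\ref{ssec:Hpm} applies.

\paragraph{QPIII, QPII and QPI.} Here $V_X=g(Y)$ with $g=-2bY^2+\beta Y+\lambda$. The shortened form is
\begin{equation}\label{short2}
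[Y,Z]=\e g,\qquad \widetilde C:=Z(Z-\e g_Y)+2Xg+4cY^3+2\mu Y=C_0 .
\end{equation}
When $[X,Y]=\e Z$, moving $X$ to the left in \eqref{C} and in $V_Y$ gives $C=\widetilde C$ and
\[
V_Y=Xg_Y-\tfrac12\e g_{YY}Z+6cY^2+\mu .
\]
So the Hamiltonian form implies \eqref{short2}. Conversely, assume \eqref{short2} with $g(Y)$ invertible. For every polynomial $F(Y)$ we have $[F,Z]=\e F_Yg$. Hence
\[
0=[Y,\widetilde C]=2\big(\e Z-[X,Y]\big)g,\qquad\text{and then}\qquad 0=[Z,\widetilde C]=2\big([Z,X]-\e V_Y\big)g .
\]
This gives \eqref{R} and $C=C_0$.

In a skew field, $H_+=0$ in \eqref{short1} or $g(Y)=0$ in \eqref{short2} would make $Y$ a complex number, and so $\ddot H=0$. The theorem is proved. \hfill$\square$

\section{Further directions}

\begin{itemize}
\item For QPVI we keep all three relations \eqref{R}, as \cite{BST} does. We do not know whether one of them, with a suitably ordered second-order equation, implies the others.
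\item The Okamoto-like equations of \cite[Sec.~5]{BST} involve two Hamiltonians with shifted masses. The calculation of Section~\ref{ssec:hir} allows different Hamiltonians on the left and on the right, so it may shorten their derivation too.
\end{itemize}

\end{document}
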